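\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of absolute continuity of chaos measures]
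{A short proof of the mutual absolute continuity of non-Gaussian and Gaussian
multiplicative chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Kriechbaum proved that the multiplicative chaos of a log-correlated
Fourier series with i.i.d.\ coefficients can be coupled with a Gaussian
multiplicative chaos so that the two measures almost surely have the same null
sets, provided that the inverse temperature $\gamma$ lies in $(1,\sqrt2)$.
Basu Roy Chowdhury and Ganguly extended this to $\gamma\in(0,\sqrt2)$. We give a
short proof for the whole range, with one coupling that serves every $\gamma$.
The proof compares the two rooted measures, and for this it is enough to couple
the fields in mean square at a single point. No hierarchical model, chaining,
barrier estimate or supremum-norm coupling is needed.
\end{abstract}

\maketitle

\section{Introduction}

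The subject of this article is the comparison between the chaos of a
non-Gaussian random Fourier series and \emph{Gaussian multiplicative chaos
(GMC)}. We first introduce the model and the theorem, then turn to earlier work
and to the idea of the proof.

Let $a=(a_k^{(i)})_{k\in\N,\,i\in\{1,2\}}$ be i.i.d.\ real random variables with
\begin{equation}\label{eq:cond}
\E[a_1^{(1)}]=0,\qquad \operatorname{Var}[a_1^{(1)}]=1,\qquad
\E[e^{\lambda a_1^{(1)}}]<\infty\quad\text{for all }\lambda\in\R .
\end{equation}
For $\gamma>0$, define a field and a measure on $[0,1]$ by
\[
S_{n,a}(t):=\sum_{k=1}^n\frac{a_k^{(1)}\cos(2\pi kt)+a_k^{(2)}\sin(2\pi kt)}{\sqrt k},
\qquad
\mu_{n,\gamma,a}(\dd t):=\frac{e^{\gamma S_{n,a}(t)}}{\E[e^{\gamma S_{n,a}(t)}]}\,\dd t .
\]
The chaos measure was constructed by Junnila \cite[Theorem~1]{Jun}: for
$\gamma\in(0,\sqrt2)$, the measures $\mu_{n,\gamma,a}$ almost surely converge
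weakly to a random measure $\mu_{\gamma,a}$, and
\begin{equation}\label{eq:L1}
\int f\,\dd\mu_{n,\gamma,a}\longrightarrow\int f\,\dd\mu_{\gamma,a}
\quad\text{in }L^1(\P),\qquad\text{for every }f\in C([0,1]).
\end{equation}
For standard Gaussian coefficients $g$, the measure $\mu_{\gamma,g}$ is a GMC.
We prove the following.

\begin{theorem}\label{thm:main}
Let $a$ be an i.i.d.\ sequence satisfying \eqref{eq:cond}. One can couple $a$
with a sequence $g=(g_k^{(i)})_{k\in\N,\,i\in\{1,2\}}$ of i.i.d.\ standard
Gaussian variables in such a way that, for each $\gamma\in(0,\sqrt2)$,
\[
\mu_{\gamma,g}\ll\mu_{\gamma,a}\ll\mu_{\gamma,g}\qquad\text{almost surely.}
\]
\end{theorem}

With a coupling that depends on $\gamma$, this is due to Kim and Kriechbaum
\cite[Theorem~1.1]{KK} for $\gamma\in(1,\sqrt2)$, and to Basu Roy Chowdhury and
Ganguly \cite[Theorem~1.1]{BG} for $\gamma\in(0,\sqrt2)$. Our sequence $g$ is
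constructed in Section~\ref{sec:coupling}.

\begin{remark}[External inputs]
Apart from the existence statement \eqref{eq:L1}, we use no result about chaos
measures, and we use no central limit theorem. The other inputs are textbook
facts on Brownian motion: Skorokhod's embedding, L\'evy's characterization and
It\^o's isometry.
\end{remark}

\begin{remark}[Higher dimensions]
The trigonometric functions enter our argument only through the elementary
bounds \eqref{eq:phi}. Theorem~\ref{thm:general} records the resulting statement
on $[0,1]^d$.
\end{remark}

\subsection{Background on GMC and rooted measures}
The theory of GMC goes back to Kahane \cite{Kah}; see \cite{RV} for a survey. One
of its basic tools is the \emph{rooted measure}, or Peyri\`ere measure
\cite{KP}. This is the measure $\P(\dd\omega)\mu(\omega,\dd t)$, which describes
the field together with a point $t$, the root, drawn from the chaos $\mu$. It is
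commonly used to show that $\mu$ lives on the thick points of the field, and it
appears in that role in \cite[Appendix~A]{KK}. The idea of deciding whether two
chaos measures are equivalent by comparing their rooted measures is also old;
see Fan \cite{Fan}.

\subsection{Results on non-Gaussian chaos}
Couplings with GMC have been constructed for a random model of the Riemann zeta
function by Saksman and Webb \cite{SW}, and for random multiplicative functions
by Hu, Kim and Kriechbaum \cite{HKK}. In those models the non-Gaussian field can
be compared with a Gaussian field uniformly in space. A Fourier series is
different. By Parseval's identity, if the coefficients are not Gaussian, then
under any coupling the contributions of the frequencies $2^{n-1}\le k<2^n$ to
the two fields stay a fixed distance apart in $L^2(\P\otimes\dd t)$.

The insight of \cite{KK} is that these contributions need only be close at
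points where one of the two fields is already thick, and that such points are
few. The proof there replaces the field by a tree-indexed one through a chaining
argument, and applies Yurinskii's coupling in the supremum norm. It then
identifies the Radon--Nikodym derivative, by second moment estimates with
barriers and a separate proof of uniform integrability. This last step is the
longest. The proof in \cite{BG} keeps this scheme and replaces Yurinskii's
coupling by a new supremum-norm coupling. The latter is built from Skorokhod
embeddings, in the spirit of Eldan, Mikulincer and Zhai \cite{EMZ}. Its analysis
and application use the matrix Bernstein inequality, a perturbation bound for
matrix square roots, and a spectral estimate for Fourier matrices.

\subsection{Outline of the proof and organization of the paper}
From \cite{KK} we take the plan of coupling one dyadic block at a time, on the
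thick points of the earlier blocks, and the candidate for the density. From
\cite{BG,EMZ} we take the Brownian construction of the coupling of one block. Two
observations replace the rest of the earlier proofs.

First, on the $\sigma$-field generated by $n$ blocks and the root, the
likelihood ratio of the two rooted measures is exactly the ratio of the two
approximating densities at the root. If this ratio has a finite positive limit
under both rooted measures, then Fatou's lemma, used once in each direction,
proves the theorem. All estimates therefore concern one point $t$ at a time, and
we never estimate a second moment of a chaos measure.

Second, to obtain this limit it suffices to bound the coupling error in mean
square at each thick point separately. If a block is coupled along a
\emph{subspace}, the relevant covariance is a multiple of the identity, and such
a bound comes down to the variance of a sum of independent vectors
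(Lemma~\ref{lem:subspace}).

Section~\ref{sec:two} constructs the coupling and derives
Theorem~\ref{thm:main} from Proposition~\ref{prop:sum}, which says that the
coupling errors at the root are summable. Section~\ref{sec:three} proves that
proposition. Section~\ref{sec:four} contains an extension and two questions.

\subsection{Some notation}
Constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on the law $\nu$
of $a_1^{(1)}$ unless stated otherwise, and their values may vary. We write
$\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the Euclidean and maximum norms, and
$|A|$ for the cardinality of a finite set $A$. The letter $b$ stands for either
$a$ or $g$.

\section{Dyadic blocks, Gaussian coupling, and proof of
\texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}\label{sec:two}

\subsection{The dyadic blocks}
For $n\ge1$, define vectors in $\R^{2^n}$ by
\[
\bb_n:=\big(b_k^{(1)},b_k^{(2)}\big)_{2^{n-1}\le k<2^n},\qquad
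\varphi_n(t):=\Big(\frac{\cos(2\pi kt)}{\sqrt k},\frac{\sin(2\pi kt)}{\sqrt k}\Big)_{2^{n-1}\le k<2^n}.
\]
For all $s,t\in[0,1]$ we have
\begin{equation}\label{eq:phi}
\tfrac12\le\|\varphi_n(t)\|_2^2\le1,\qquad
\|\varphi_n(t)\|_\infty^2\le2^{1-n},\qquad
\|\varphi_n(t)-\varphi_n(s)\|_2\le2\pi\,2^n|t-s| .
\end{equation}
For $n\geq 0$, the field $S_{2^n-1,b}$ and the density of $\mu_{2^n-1,\gamma,b}$
are
\begin{equation}\label{eq:YM}
Y_{n,b}(t):=\sum_{m=1}^n\ip{\varphi_m(t)}{\bb_m}
\qquad\text{and}\qquad
M_{n,b}(t):=\frac{e^{\gamma Y_{n,b}(t)}}{\E[e^{\gamma Y_{n,b}(t)}]} .
\end{equation}
By \eqref{eq:cond} and Taylor's theorem,
$\log\E[\exp(\lambda b_1^{(1)})]=\lambda^2/2+O(|\lambda|^3)$ for $|\lambda|\le4$.
Summing over the $2^n$ coordinates of a block gives
\begin{equation}\label{eq:laplace}
\log\E\big[e^{\ip{u}{\bb_n}}\big]=\tfrac12\|u\|_2^2+O(2^{-n/2})
\qquad\text{whenever }\|u\|_\infty\le4\cdot2^{-n/2}.
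\end{equation}
This applies to $u=\lambda\varphi_n(t)$ for $|\lambda|\le2\sqrt2$, and to
$u=\gamma(\varphi_n(t)-\varphi_n(s))$ for $\gamma\in(0,\sqrt2)$. Note that the
errors in \eqref{eq:laplace} are summable in $n$.

\subsection{Coupling with Gaussian coefficients}\label{sec:coupling}
We start with a single block. The construction in the next proof is that of
\cite[Section~2.1]{BG}, applied to an orthogonal projection, and the mean-square
estimate is modelled on \cite{EMZ}. Related bounds, along a fixed orthonormal
basis, were recently obtained by Ruan \cite{Ruan}.

\begin{lemma}\label{lem:subspace}
Let $V\subset\R^N$ be a subspace of dimension $r$. There is a coupling of
$\xi\sim\nu^{\otimes N}$ and $\zeta\sim\mathcal N(0,I_N)$ such that
\[
\E\big[\ip{u}{\xi-\zeta}^2\big]\le C\sqrt r\,\|u\|_\infty\|u\|_2
\qquad\text{for all }u\in V .
\]
\end{lemma}

\begin{proof}
We may assume $r\geq1$. By Skorokhod's embedding theorem
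\cite[Section~37]{Bil}, a standard Brownian motion has a stopping time $\tau$ at
which its law is $\nu$, with $\E[\tau]=1$ and $\E[\tau^2]\le4\int x^4\,\nu(\dd x)$.
Apply this stopping rule to each coordinate of a Brownian motion $B$ in $\R^N$,
to get i.i.d.\ times $\tau_1,\dots,\tau_N$. The function $h(s):=\P(\tau\ge s)$
satisfies $\int_0^\infty h(s)\,\dd s=1$ and $h(s)\le Cs^{-2}$.

Let $P$ be the orthogonal projection onto $V$, and put
\[
D_s:=\operatorname{diag}\big(\one_{\{\tau_1\ge s\}},\dots,\one_{\{\tau_N\ge s\}}\big),
\qquad \Gamma_s:=(PD_sP)^{1/2}.
\]
Since $(D_sP)^{\mathsf T}D_sP=\Gamma_s^2$, the polar decomposition gives
$D_sP=U_s\Gamma_s$ with $U_s$ orthogonal. We fix one such matrix for each of the
finitely many values of $D_s$, so that $U$ is predictable. By L\'evy's
characterization, $W:=\int_0^\cdot U_s^{\mathsf T}\,\dd B_s$ is a Brownian motion
in $\R^N$. Hence
\[
\xi:=\int_0^\infty D_s\,\dd B_s=(B^j_{\tau_j})_{j\le N}
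\qquad\text{and}\qquad
\zeta:=\int_0^\infty\sqrt{h(s)}\,\dd W_s
\]
have the required laws. For $u\in V\setminus\{0\}$ we have $D_su=U_s\Gamma_su$, so
that $\ip{u}{\xi}=\int_0^\infty\ip{\Gamma_su}{\dd W_s}$. By It\^o's isometry,
\begin{equation}\label{eq:ito}
\E\big[\ip{u}{\xi-\zeta}^2\big]=\int_0^\infty\rho(s)\,\dd s,
\qquad\text{where }\rho(s):=\E\big\|\Gamma_su-\sqrt{h(s)}\,u\big\|_2^2 .
\end{equation}

Fix $s$ and write $h=h(s)$. Applying $(\sqrt x-\sqrt h)^2\le x+h$ to the
eigenvalues $x$ of $PD_sP$ gives
\[
\rho(s)\le\E\ip{u}{D_su}+h\|u\|_2^2=2h\|u\|_2^2\le Cs^{-2}\|u\|_2^2 .
\]
In particular $\rho(s)=0$ if $h=0$. If $h>0$, we may also apply
$(\sqrt x-\sqrt h)^2\le(x-h)^2/h$. With $(e_j)$ the standard basis, the vector
\[
(PD_sP-hI)u=P(D_s-hI)u=\sum_{j=1}^N\big(\one_{\{\tau_j\ge s\}}-h\big)u_j\,Pe_j
\]
is a sum of independent centered terms. As
$\sum_j\|Pe_j\|_2^2=\operatorname{tr}P=r$, we obtain
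\[
\rho(s)\le\frac1h\,\E\|(PD_sP-hI)u\|_2^2
=(1-h)\sum_{j=1}^Nu_j^2\|Pe_j\|_2^2\le r\|u\|_\infty^2 .
\]
So for any $T>0$ the integral in \eqref{eq:ito} is at most
$Tr\|u\|_\infty^2+C\|u\|_2^2/T$. Take $T=\|u\|_2/(\sqrt r\,\|u\|_\infty)$.
\end{proof}

We now construct the pairs $(\ba_n,\bg_n)$ recursively. Let $\cF_n$ be the
$\sigma$-field generated by the first $n$ pairs, with $\cF_0$ trivial. Consider
the grid
\[
\cG_n:=\{jn^{-2}2^{-n}:j=0,1,\dots,n^22^n\},
\]
and let $\pi_n(t)$ be the largest point of $\cG_n$ not exceeding $t$. The first
$n-1$ pairs determine a set of \emph{thick points} and a subspace of $\R^{2^n}$,
\[
\cT_n:=\big\{s\in\cG_n:\max\{Y_{n-1,a}(s),Y_{n-1,g}(s)\}\ge n^{2/3}\big\},
\qquad
V_n:=\operatorname{span}\{\varphi_n(s):s\in\cT_n\}.
\]
Conditionally on $\cF_{n-1}$, sample $(\ba_n,\bg_n)$ from the coupling of
Lemma~\ref{lem:subspace} with $V=V_n$. There are only finitely many possible
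subspaces $V_n$, and we fix a coupling for each of them in advance.

Whatever $V_n$ is, the conditional law of $\ba_n$ is $\nu^{\otimes2^n}$ and that
of $\bg_n$ is $\mathcal N(0,I_{2^n})$. Thus
\begin{equation}\label{eq:indep}
\text{each of $\ba_n$ and $\bg_n$, taken alone, is independent of $\cF_{n-1}$,}
\end{equation}
and $a$ and $g$ are i.i.d.\ sequences with the required laws. This is the
coupling of Theorem~\ref{thm:main}. It does not involve $\gamma$. We denote its
probability space by $(\Omega,\cF,\P)$, where $\cF=\sigma(\bigcup_n\cF_n)$.

\subsection{The rooted measures}
From now on, fix $\gamma\in(0,\sqrt2)$. On $\Omega\times[0,1]$, define
\[
Q_b(\dd\omega,\dd t):=\P(\dd\omega)\,\mu_{\gamma,b}(\omega,\dd t),
\qquad \cH_n:=\cF_n\otimes\mathcal B([0,1]).
\]
By \eqref{eq:indep}, both $M_{n,a}(t)$ and $M_{n,g}(t)$ are martingales in the
joint filtration $(\cF_n)$. Together with \eqref{eq:L1}, this shows that
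$\E[\int f\,\dd\mu_{\gamma,b}\mid\cF_n]=\int_0^1f(t)M_{n,b}(t)\,\dd t$ for
continuous $f$. A finite measure on $\cH_n$ is determined by the integrals of the
functions $\one_F(\omega)f(t)$, with $F\in\cF_n$ and $f$ continuous. Therefore
$Q_b$ is a probability measure, and
\begin{equation}\label{eq:rooted}
\int H\,\dd Q_b=\int_0^1\E\big[H(t)M_{n,b}(t)\big]\,\dd t
\qquad\text{for all $\cH_n$-measurable }H\ge0 .
\end{equation}
Here and below we omit $\omega$ from the notation. Write
$\Delta_n(t):=\ip{\varphi_n(t)}{\ba_n-\bg_n}$ for the coupling error in the $n$th
block.

\begin{proposition}\label{prop:sum}
For $b\in\{a,g\}$, we have $\sum_{n\ge1}|\Delta_n(t)|<\infty$ for $Q_b$-almost
every $(\omega,t)$.
\end{proposition}

We prove this in Section~\ref{sec:three}.

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}
Let $R_n:=M_{n,g}/M_{n,a}$. By \eqref{eq:laplace},
\[
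\log R_n(t)-\log R_{n-1}(t)=-\gamma\Delta_n(t)+O(2^{-n/2}).
\]
Put $R:=\lim_nR_n$ wherever this limit exists in $(0,\infty)$, and $R:=1$
elsewhere. By Proposition~\ref{prop:sum}, $R_n\to R$ almost surely under both
$Q_a$ and $Q_g$.

If $A\in\cH_m$ and $n\ge m$, then $\int_AR_n\,\dd Q_a=Q_g(A)$ by
\eqref{eq:rooted}. Fatou's lemma gives
\[
\int_AR\,\dd Q_a\le Q_g(A).
\]
Both sides are finite measures in $A$, so the sets satisfying this inequality
form a monotone class. This class contains the algebra $\bigcup_m\cH_m$, and
hence $R\,Q_a\le Q_g$ on all of $\cF\otimes\mathcal B([0,1])$. Exchanging $a$ and
$g$ gives $R^{-1}Q_g\le Q_a$, that is, $Q_g\le R\,Q_a$. So $Q_g=R\,Q_a$.

Evaluating this identity on $F\times[0,q]$ for all $F\in\cF$, we find that almost
surely
\[
\mu_{\gamma,g}([0,q])=\int_{[0,q]}R(t)\,\mu_{\gamma,a}(\dd t)
\qquad\text{for all rational }q\in[0,1].
\]
Thus $\mu_{\gamma,g}=R\,\mu_{\gamma,a}$ almost surely. Since $0<R<\infty$
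everywhere, the two measures have the same null sets. \qed

\section{Proof of \texorpdfstring{Proposition~\ref{prop:sum}}{Proposition 2.2}}
\label{sec:three}

Fix $b\in\{a,g\}$. The $n$th block is well coupled at the root when there are few
thick points and the root is next to one of them. Accordingly, let
\[
E_n:=\big\{(\omega,t):|\cT_n|\le n^{-8}2^n\text{ and }\pi_n(t)\in\cT_n\big\}\in\cH_{n-1}.
\]
We will show three estimates:
\begin{itemize}
\item[(A)] $\sum_n\P(|\cT_n|>n^{-8}2^n)<\infty$;
\item[(B)] $\sum_nQ_b(\pi_n(t)\notin\cT_n)<\infty$;
\item[(C)] $\int_{E_n}|\Delta_n|\,\dd Q_b\le Cn^{-2}$ for all $n\geq1$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:sum} given \textup{(A)--(C)}]
If $\P(F)=0$, then $Q_b(F\times[0,1])=0$ by the definition of $Q_b$. So (A), (B)
and the Borel--Cantelli lemma show that, $Q_b$-almost surely, $E_n$ occurs for
all large $n$. By (C), the sum $\sum_n\one_{E_n}|\Delta_n|$ is $Q_b$-integrable,
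and hence $Q_b$-almost surely finite.
\end{proof}

\subsection{Proof of (A): there are few thick points}
Let $\lambda=n^{-1/3}$. By \eqref{eq:phi} and \eqref{eq:laplace}, for every
$s\in\cG_n$,
\[
\P\big(Y_{n-1,a}(s)\ge n^{2/3}\big)\le Ce^{-\lambda n^{2/3}+\lambda^2n/2}=Ce^{-n^{1/3}/2},
\]
and the same holds for $g$. Since $|\cG_n|=n^22^n+1$, Markov's inequality gives
\[
\P(|\cT_n|>n^{-8}2^n)\le Cn^{10}e^{-n^{1/3}/2},
\]
which is summable. \qed

\subsection{Proof of (B): the root is thick}
If $\pi_n(t)\notin\cT_n$, then $\exp(\gamma n^{2/3}-\gamma Y_{n-1,b}(\pi_n(t)))\ge1$.
Hence, by \eqref{eq:rooted},
\begin{equation}\label{eq:B}
Q_b(\pi_n(t)\notin\cT_n)\le e^{\gamma n^{2/3}}\int_0^1
\frac{\E\big[e^{\gamma Y_{n-1,b}(t)-\gamma Y_{n-1,b}(\pi_n(t))}\big]}
{\E\big[e^{\gamma Y_{n-1,b}(t)}\big]}\,\dd t .
\end{equation}
Since $|t-\pi_n(t)|\le2^{-n}$, the bounds \eqref{eq:phi} give
\[
\sum_{m<n}\|\varphi_m(t)-\varphi_m(\pi_n(t))\|_2^2\le C,
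\qquad
\sum_{m<n}\|\varphi_m(t)\|_2^2\ge\frac{n-1}2 .
\]
By \eqref{eq:laplace}, the numerator in \eqref{eq:B} is then at most $C$, and the
denominator is at least $ce^{\gamma^2n/4}$. The resulting bound
$Ce^{\gamma n^{2/3}-\gamma^2n/4}$ is summable because $\gamma>0$. \qed

\subsection{Proof of (C): the error at the root is small}
Fix $t$ and let $s=\pi_n(t)$. On the event
$E_n(t):=\{\omega:(\omega,t)\in E_n\}\in\cF_{n-1}$, we have $\varphi_n(s)\in V_n$
and $\dim V_n\le n^{-8}2^n$. On this event, Lemma~\ref{lem:subspace} and
\eqref{eq:phi} give
\[
\E\big[\Delta_n(s)^2\mid\cF_{n-1}\big]\le C(n^{-8}2^n)^{1/2}\,2^{-n/2}=Cn^{-4}.
\]
Moreover, each of $\ba_n$ and $\bg_n$ is conditionally centered with identity
covariance, and $|t-s|\le n^{-2}2^{-n}$. So
\[
\E\big[(\Delta_n(t)-\Delta_n(s))^2\mid\cF_{n-1}\big]
\le4\|\varphi_n(t)-\varphi_n(s)\|_2^2\le Cn^{-4}.
\]
Thus $\E[\Delta_n(t)^2\mid\cF_{n-1}]\le Cn^{-4}$ on $E_n(t)$. Next, by
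\eqref{eq:indep} and \eqref{eq:laplace},
\[
\E\big[M_{n,b}(t)^2\mid\cF_{n-1}\big]
=M_{n-1,b}(t)^2\,
\frac{\E[e^{2\gamma\ip{\varphi_n(t)}{\bb_n}}]}{\E[e^{\gamma\ip{\varphi_n(t)}{\bb_n}}]^2}
\le CM_{n-1,b}(t)^2 .
\]
The conditional Cauchy--Schwarz inequality now yields
\[
\E\big[\one_{E_n(t)}|\Delta_n(t)|\,M_{n,b}(t)\big]\le Cn^{-2}\,\E[M_{n-1,b}(t)]=Cn^{-2}.
\]
Integrating over $t$ and using \eqref{eq:rooted} proves (C). This completes the
proofs of Proposition~\ref{prop:sum} and Theorem~\ref{thm:main}. \qed

\section{Generalizations and open questions}\label{sec:four}

\subsection{Critical chaos}
Critical measures for non-Gaussian holomorphic chaos have recently been studied
by Guo \cite{Guo}. Our coupling does not depend on $\gamma$, so one may ask
whether it also makes the renormalized measures at $\gamma=\sqrt2$ equivalent.
The proof above does not answer this, because \eqref{eq:L1} fails at
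$\gamma=\sqrt2$.

\subsection{Extension to higher dimensions}
Let $d\geq 1$, and let $\varphi_n:[0,1]^d\to\R^{N_n}$ be functions such that, for
some $K\ge1$ and all $n,s,t$,
\begin{equation}\label{eq:general}
N_n\le K2^{dn},\qquad\|\varphi_n(t)\|_\infty^2\le K2^{-dn},\qquad
\|\varphi_n(t)-\varphi_n(s)\|_2\le K2^n\|t-s\|_2 .
\end{equation}
Split the i.i.d.\ sequences $a$ and $g$ into consecutive blocks of lengths $N_n$,
and define $M_{n,b}$ by \eqref{eq:YM}. By martingale convergence, the measures
$M_{n,b}(t)\,\dd t$ have an almost sure weak limit $\mu_{\gamma,b}$.

\begin{theorem}\label{thm:general}
Assume \eqref{eq:cond}, \eqref{eq:general}, and that
$\liminf_nn^{-1}\sum_{m<n}\|\varphi_m(t)\|_2^2>0$ for almost every $t$. There is
a coupling of $a$ and $g$ with the following property. If $\gamma>0$ is such that
both martingales $\int M_{n,b}(t)\,\dd t$, $b\in\{a,g\}$, are uniformly
integrable, then $\mu_{\gamma,g}\ll\mu_{\gamma,a}\ll\mu_{\gamma,g}$ almost surely.
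\end{theorem}

\begin{proof}
Let constants depend also on $d$, $K$ and $\gamma$. Uniform integrability
supplies the $L^1$ convergence used for \eqref{eq:rooted}. We have
$\|\varphi_n(t)\|_2\le K$, and \eqref{eq:laplace} holds with error $O(2^{-dn/2})$
when $\|u\|_\infty=O(2^{-dn/2})$. Use the grid $\cG_n^d$, apply $\pi_n$
coordinatewise, and replace $n^{-8}2^n$ by $n^{-8}2^{dn}$. In (A), take
$\lambda=K^{-2}n^{-1/3}$. In (B), restrict $t$ to
\[
A_j:=\Big\{t:\sum_{m<n}\|\varphi_m(t)\|_2^2\ge n/j\text{ for all }n\ge j\Big\},
\]
which gives the summable bound $Ce^{\gamma n^{2/3}-\gamma^2n/(2j)}$ for $n\ge j$.
This suffices, since $\bigcup_jA_j$ has full Lebesgue measure and the
$t$-marginal of $Q_b$ is Lebesgue measure. The rest of the proof is unchanged.
\end{proof}

The bounds \eqref{eq:general} hold for the Dirichlet eigenfunction expansion on
the unit cube, which is the higher-dimensional case treated in \cite{BG}. There
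the coordinates of $\varphi_n(t)$ are constant multiples of
$\|k\|_2^{-d/2}\prod_i\sin(\pi k_it_i)$, for $k\in\N^d$ with
$2^{n-1}\le\|k\|_2<2^n$. On a general domain the eigenfunctions need not be
uniformly bounded, so the second bound in \eqref{eq:general} may fail. We do not
settle the question, raised in \cite{KK}, of covering all subcritical $\gamma$ on
such domains.

\end{document}
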